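# Tight Coreset Bounds for Weight-Constrained Anisotropic Assignment and Clustering

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study coresets for weight-constrained anisotropic assignment and clustering in fixed dimension $d$. Fiedler and Gritzmann obtained the size $O(k^2/\epsilon^{d+1})$, and the best known bound in the Euclidean case is $\tilde O(k/\epsilon^2)$. We show that

$$\tilde O\Bigl(k\,\epsilon^{-\frac{2d}{d+3}}\min\{\log n,\epsilon^{-2}\}^{\frac{3}{d+3}}\Bigr)$$

points suffice for $n$ data points of equal weight. The coreset needs no offset. It works simultaneously for all weight constraints and all ellipsoidal norms of bounded joint condition number, and we prove that its size is optimal among such coresets, up to a logarithmic factor, in every dimension. For a prescribed instance, we also obtain a bound that is independent of the data and subquadratic in $1/\epsilon$.

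## 1 Introduction

This paper determines, up to a logarithmic factor, how many points are needed to preserve the costs of all weight-constrained anisotropic (*wca*) assignments of a data set in fixed dimension. In such an assignment, each of $k$ clusters has its own ellipsoidal norm and its own bounds on the weight it may receive. An important application is the representation of polycrystals [2], where $d=3$ and the data points are the voxels of a scan.

Extending a construction of Har-Peled and Kushal [12], Fiedler and Gritzmann [10] obtained wca coresets of size $O(k^2/\epsilon^{d+1})$. Their coresets carry two offsets whose ratio is the joint condition number $\delta$ of the norms, and are guaranteed to preserve approximation factors only from $\delta$ upwards.

Later work concerns the Euclidean case. Braverman et al. [4] and Huang et al. [15] removed the dependence on the dimension, and Prabhu, Schwiegelshohn, Shyam and Waingarten [20] made such bounds nearly linear in $k$. The closest result to ours is due to Prabhu, Schwiegelshohn and Shyam [19], whose theorem for doubling metrics gives the size $\tilde O(k/\epsilon^2)$ for fixed $d$. Here $\tilde O$ hides powers of $\log(k/\epsilon)$.

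To our knowledge, this is the best general bound in fixed dimension even without constraints [8]. The matching lower bounds [7, 13, 19], however, require the dimension to grow with $1/\epsilon$. Subquadratic dependence on $1/\epsilon$ was known in special situations, such as a single median [1, 4, 14], $k$-median on the line [12], and low-dimensional grids [11].

We show that the correct exponent of $1/\epsilon$ is $2d/(d+3)$, up to a factor $(\log n)^{3/(d+3)}$. For $d=3$ and unit weights, the bounds compare as follows.

| Result | Norms | Size for $d=3$ |
|---|---|---|
| [10] | anisotropic | $O(k^2/\epsilon^4)$ |
| [19] | Euclidean | $\tilde O(k/\epsilon^2)$ |
| Theorem 2.2 | anisotropic | $\tilde O(\min\{k\sqrt{\log n}/\epsilon,\ k/\epsilon^2\})$ |
| Theorem 2.3 | anisotropic | $\tilde O(\min\{k^{7/4}/\epsilon^{3/2},\ k/\epsilon^2\})$ |

These are existence results, and we make no claim about running times.

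The exponent $2d/(d+3)$ is familiar from the approximation of zonoids by zonotopes; see Bourgain, Lindenstrauss and Milman [3], Matoušek [17] and Siegel [22]. That problem involves convex functions with two affine pieces and bounded slope. We adopt Matoušek's strategy of repeatedly deleting points while preserving low-order moments. Our functions, though, have $k$ pieces, and the weight constraints allow their gradients to be bounded only in mean square. Proposition 4.1, our main new tool, deals with this difficulty.

Section 2 fixes the notation and states the results. Section 3 reduces the coreset conditions to estimates for diagrams, and Section 4 proves the geometric tool. Sections 5, 6 and 7 prove the three theorems. Section 8 lists open problems.

## 2 Notation and main results

A *weighted data set* is a finite family $X$ in $\mathbb R^d$ with weights $\omega_x>0$ and total weight $\omega(X)$. For a function $f$, put $\omega(f)=\sum_x\omega_xf(x)$. A *clustering* $C=(\xi_{ix})$ satisfies $\xi_{ix}\ge0$ and $\sum_{i=1}^k\xi_{ix}=1$. Its *cluster weights* are $w_i=\sum_x\xi_{ix}\omega_x$. A family $K$ of *weight constraints* requires $\kappa_i^-\le w_i\le\kappa_i^+$, and is always assumed feasible.

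Given positive definite matrices $\mathcal A=(A_1,\dots,A_k)$ and *sites* $S=(s_1,\dots,s_k)$, let

$$q_i(x)=(x-s_i)^\top A_i(x-s_i),\qquad \operatorname{cost}(X,C,S)=\sum_{i,x}\xi_{ix}\omega_xq_i(x).$$

The minimum over the clusterings obeying $K$ is $\operatorname{cost}_K(X,S)$. The minimum over those with cluster weights exactly $w$ is $\operatorname{cost}_w(X,S)$. The largest and smallest eigenvalues occurring in $\mathcal A$ are $\lambda^+$ and $\lambda^-$.

**Definition 2.1** ([10]). Let $\epsilon\in(0,1/2]$ and $\delta\ge1$. A weighted data set $\tilde X$ is an *$(\epsilon,\delta)$-coreset* for $(X,\mathcal A,K)$ if there are offsets $0\le\Delta^+\le\delta\Delta^-$ and a map $f$ from feasible clusterings of $\tilde X$ to feasible clusterings of $X$ such that, for all $S$ and all feasible $\tilde C$,

$$(1-\epsilon)\operatorname{cost}(X,f(\tilde C),S)\le\operatorname{cost}(\tilde X,\tilde C,S)+\Delta^+,\tag{a}$$

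$$\operatorname{cost}_K(\tilde X,S)+\Delta^-\le(1+\epsilon)\operatorname{cost}_K(X,S).\tag{b}$$

It is an *$\epsilon$-coreset* if $\delta=1$, and a *linear* $\epsilon$-coreset if both offsets vanish.

Our main bound involves the parameter

$$\ell=\log_2\bigl(2\,\omega(X)/\min\nolimits_x\omega_x\bigr),$$

which equals $\log_2(2n)$ for $n$ points of equal weight.

**Theorem 2.2.** *Let $\epsilon\in(0,1/2]$, $\delta\ge1$ and $H=\delta^2\epsilon^{-2}\log(2k\delta/\epsilon)$. Every weighted data set in $\mathbb R^d$ has a reweighted subset of size*

$$O\Bigl(k\,H^{\frac d{d+3}}\min\{\ell,H\}^{\frac3{d+3}}\Bigr)$$

*that is a linear $\epsilon$-coreset for every $K$ and every $\mathcal A$ with $\lambda^+/\lambda^-\le\delta$. The implied constant depends only on $d$.*

If $K$ is known in advance and offsets are allowed, as in the main theorem of [10], then the exponent of $1/\epsilon$ drops below $2$ for all data sets.

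**Theorem 2.3.** *For every instance $(X,\mathcal A,K)$, every $\epsilon\in(0,1/2]$ and every $\delta\ge\lambda^+/\lambda^-$, there is an $(\epsilon,\delta)$-coreset of size*

$$O\Bigl(\frac k{\epsilon^2}\,\min\{1,k^{3/2}\epsilon\}^{\frac3{d+3}}\log^2\frac{2k}\epsilon\Bigr).$$

*The implied constant depends only on $d$ and $\delta$.*

The last result shows that, for fixed $\delta$, Theorem 2.2 is optimal up to a factor $O(\log(k/\epsilon))$. The coreset points may lie anywhere in $\mathbb R^d$.

**Theorem 2.4.** *For every $d\ge1$ there is $c>0$ with the following property. Let $k\ge2$, let all $A_i$ be the unit matrix, and let $L$ be an integer with $1\le L\le c\epsilon^{-2}$. There is a weighted data set in $\mathbb R^d$ with $\ell=O(L+\log(k/\epsilon))$ such that every set that is an $\epsilon$-coreset for all $K$, with offsets independent of $K$, has at least*

$$c\,k\,L^{\frac3{d+3}}\epsilon^{-\frac{2d}{d+3}}$$

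*points. For $L=1$, the bound holds for every $\epsilon$-coreset of the unconstrained instance.*

In particular, coresets valid for all $K$ may need $\Omega(k/\epsilon^2)$ points already on the line.

We write $a\lesssim b$ if $a=O(b)$ with a constant depending only on $d$, and $\#B$ for the cardinality of $B$. Let $\operatorname{OPT}$ be the optimal cost of unconstrained Euclidean least-squares $k$-clustering of $X$. We assume $\operatorname{OPT}>0$, since otherwise $X$ has at most $k$ distinct points. We also scale $\mathcal A$ so that $\lambda^+=1$. Then, for all $C$ and $S$,

$$\operatorname{OPT}\le\delta\operatorname{cost}(X,C,S).\tag{1}$$

## 3 Diagrams, reweighting, and extensions

For $\sigma\in\mathbb R^k$, we call $h=\min_i(q_i+\sigma_i)$, together with its defining data $\mathcal A,S,\sigma$, an *envelope*. An index is *active* at $x$ if it attains the minimum there. The regions where the indices are active form an anisotropic diagram. Let $q_h(x)$ be the least value $q_i(x)$ of an active index.

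Linear programming duality gives

$$\operatorname{cost}_w(X,S)=\max_\sigma\bigl(\omega(h)-\langle\sigma,w\rangle\bigr).\tag{2}$$

By complementary slackness, a maximizer satisfies $\omega(q_h)\le\operatorname{cost}_w(X,S)$. As in [19, 20], we analyze coresets through (2). The first lemma shows that errors need only be measured against the original weights.

**Lemma 3.1.** *Let $V>0$, and let $\chi\in[-1,1]^X$ satisfy $\omega(\chi)=0$ and*

$$|\omega(\chi h)|\le\theta\sqrt{\omega(q_h)+V}$$

*for all envelopes $h$. Let $X'$ carry the weights $\omega_x(1+\chi_x)$. Then, for all $\mathcal A$, $S$ and $w$,*

$$\Bigl|\sqrt{\operatorname{cost}_w(X',S)+V}-\sqrt{\operatorname{cost}_w(X,S)+V}\Bigr|\le\theta.$$

*Proof.* For $t\in[0,1]$, let $F(t)-V$ be the value of $\operatorname{cost}_w$ for the weights $\omega_x(1+t\chi_x)$. The function $F$ is continuous, convex and piecewise linear. If $h_t$ is an optimal envelope at $t$, then $\omega(\chi h_t)$ is a subgradient of $F$ at $t$, by (2).

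Since $1+t\chi_x\ge1-t$, we have $(1-t)(\omega(q_{h_t})+V)\le F(t)$. Hence $|(\sqrt F)'(t)|\le\theta/(2\sqrt{1-t})$ for almost all $t$. The right side integrates to $\theta$. ∎

Next we obtain the map $f$ of Definition 2.1. We use the minimax theorem [23] in the following form: $\min\sup=\sup\min$ for a continuous function that is convex in the minimized variable, ranging over a compact convex set, and concave in the other, ranging over a convex set.

**Lemma 3.2.** *Suppose $X$ and $\tilde X$ have the same total weight, and*

$$(1-\epsilon)\operatorname{cost}_w(X,S)\le\operatorname{cost}_w(\tilde X,S)+\Delta^+$$

*for all $w$ and $S$. Then some map $f$ that preserves cluster weights satisfies (a).*

*Proof.* Fix $\tilde C$, with cluster weights $w$, and let $C$ range over the polytope of clusterings of $X$ with the same cluster weights. The function

$$(1-\epsilon)\operatorname{cost}(X,C,S)-\operatorname{cost}(\tilde X,\tilde C,S)$$

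is affine in $C$. It is concave in $S$, since its quadratic part is $-\epsilon\sum_iw_is_i^\top A_is_i$. For each $S$, its minimum over $C$ is at most $\Delta^+$. By the minimax theorem, one clustering $C=f(\tilde C)$ achieves this bound for all $S$. ∎

## 4 Nearly flat subsets for random convex functions

For a finite set $B\subset\mathbb R^d$, a vector $v$ and a map $T:B\to\mathbb R^d$, define

$$|v|_B=\max_{x,y\in B}\langle v,x-y\rangle,\qquad D_T(x,y)=\langle T(x)-T(y),x-y\rangle.$$

A *gradient field* is a map $g$ with $g(x)\in\partial\phi(x)$ for some convex function $\phi$. Gradient fields form a convex cone, and they satisfy

$$0\le\phi(y)-\phi(x)-\langle g(x),y-x\rangle\le D_g(x,y).\tag{3}$$

By (3), the supporting affine functions at $x,x'\in B$ differ on $B$ by at most $\max_{B\times B}D_g$. Therefore

$$|g(x)-g(x')|_B\le2\max_{B\times B}D_g.\tag{4}$$

All random objects in this section take finitely many values.

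**Proposition 4.1.** *Let $P\subset\mathbb R^d$ consist of $m\ge d+3$ distinct points and have diameter at most $1$. Let $g$ be a random gradient field on $P$ with $\mathbb E\|g(x)\|^2\le1$ for every $x$. Then there is a nonrandom set $Q\subset P$ of $d+3$ points with*

$$\mathbb E\,D_g(x,y)^2\lesssim m^{-3/d}\qquad(x,y\in Q).$$

We use the following normalization of a set $B$ with at least two points. Pass to its affine hull, and apply an affine bijection to points and the dual map to vectors. The pairings $\langle v,x-y\rangle$ do not change. By John's theorem, we can arrange that $\operatorname{conv}B$ lies between the balls of radii $1$ and $d$ about $0$. Then $2\|v\|\le|v|_B\le2d\|v\|$.

The next lemma combines Minty's map $x\mapsto x+T(x)$ [18] with Dudley's device of moving points along outer normals to a sphere [9].

**Lemma 4.2.** *Let $0<s\le1$ and $\emptyset\ne B^*\subset B$. Let $T:B^*\to\mathbb R^d$ satisfy $|T(x)|_B\le3$ and $D_T\ge-2s^2$.*

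*(i) There is $B'\subset B^*$ with $\#B'\gtrsim s^d\,\#B^*$ such that $|\cdot|_{B'}\lesssim s|\cdot|_B$ and $D_T\lesssim s^2$ on $B'\times B'$.*

*(ii) Suppose each $x\in B^*$ has a vector $u(x)$ with $|u(x)|_B=1$ and $\langle u(x),y-x\rangle\le s^2$ for all $y\in B^*$. Then $s^d$ can be replaced by $s^{d-1}$.*

*Proof.* Normalize $B$, so that $\|x+T(x)\|<d+2$. In case (i), put $T'=T$. In case (ii), put $T'(x)=T(x)+t(x)u(x)$, where $0\le t(x)\lesssim1$ is chosen so that $\|x+T'(x)\|=d+2$. In both cases, $D_{T'}\ge D_T-O(s^2)$.

Cover the ball of radius $d+2$ by $O(s^{-d})$ sets of diameter $s$, or, in case (ii), its boundary by $O(s^{1-d})$ such sets. Let $B'$ be a largest preimage of one of these sets under $x\mapsto x+T'(x)$. For $x,y\in B'$,

$$s^2\ge\|x-y\|^2+2D_{T'}(x,y)\ge\|x-y\|^2+2D_T(x,y)-O(s^2).$$

Thus $\|x-y\|\lesssim s$ and $D_T(x,y)\lesssim s^2$. ∎

If $g$ were bounded, part (i) applied to $\mathbb Eg$ would prove the proposition. In general, we show that unusually large gradients are approximate outer normals. Where they occur, the better count in part (ii) pays for passing to a subset.

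*Proof of Proposition 4.1.* Let $r=\gamma s<1$. The large constant $\gamma$ is chosen in Step 2, the small constant $s$ in Step 3, and a large constant $m_0$ in Step 4. All three depend only on $d$. Implied constants in Steps 1 and 2 do not depend on $s$.

*Step 1: Large gradients are approximate normals.* Let $B\subset P$ have at least two points, and let the random variable $G_B$ be the average of $|g(x)|_B$ over $x\in B$. After normalizing $B$, split it into at most $J=J(d,s)$ parts of diameter at most $s^2$. Delete the parts with fewer than $\#B/(2J)$ points. The remainder $B^\circ$ contains at least half of $B$.

Let $x,y\in B^\circ$. For every outcome of $g$, the part containing $y$ has a point $y'$ with $|g(y')|_B\le2JG_B$. Since $D_g\ge0$,

$$\langle g(x),y-x\rangle\le\langle g(x),y-y'\rangle+\langle g(y'),y'-x\rangle\le\tfrac12s^2|g(x)|_B+2JG_B.$$

Fix a positive integer $p$ with $2^p\ge4J/s^2$. Then

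$$|g(x)|_B>2^pG_B\quad\Longrightarrow\quad\langle g(x),y-x\rangle\le s^2|g(x)|_B\ \text{ for all }y\in B^\circ.\tag{5}$$

Call $x\in B^\circ$ *exposed* if the premise of (5) has positive probability. Each exposed point has a vector $u(x)$ as in Lemma 4.2(ii).

*Step 2: A nested sequence.* We construct nonrandom sets $P=B_0\supset B_1\supset\cdots$ with $|\cdot|_{B_{i+1}}\le r|\cdot|_{B_i}$. For $x\in B_i$, put

$$a_i(x)=r^{-i}|g(x)|_{B_i},\qquad G_i=r^{-i}G_{B_i},$$

$$W_i=\sum_{j=0}^i2^{i-j}G_j,\qquad Z_i=\max_{x,y\in B_i}\mathbb E[W_iD_g(x,y)].$$

Note that $a_i(x)$ is nonincreasing in $i$. Let $I_i(x)$ be the indicator of the event that $a_j(x)>2^pG_j$ for all $0\le j<i$; in particular, $I_i=1$ for $i\le0$. We maintain

$$\mathbb E[I_i(x)a_i(x)^2]\le r^i\qquad(x\in B_i),\tag{6}$$

which holds for $i=0$.

Stop if $\#B_i<m_0$, or if fewer than half of the points of $B_i^\circ$ are exposed. Otherwise, let $B^*$ be the set of exposed points, fix $x_0\in B_i$, and set

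$$T_1(x)=Z_i^{-1}\,\mathbb E[W_i(g(x)-g(x_0))],\qquad T_2(x)=r^{-2i}\,\mathbb E[I_{i+1}(x)a_i(x)g(x)].$$

If $Z_i=0$, take $T_1=0$. We have $D_{T_1}\ge0$, and $|T_1(x)|_{B_i}\le2$ by (4). By (5) and (6), $|T_2(x)|_{B_i}\le1$ and $\langle T_2(x),y-x\rangle\le s^2$ for $x,y\in B^*$.

Apply Lemma 4.2(ii) to $T_1+T_2$, and call the resulting set $B_{i+1}$. In the sum

$$D_{T_1+T_2}(x,y)=D_{T_1}(x,y)+\langle T_2(x),x-y\rangle+\langle T_2(y),y-x\rangle,$$

each term is at least $-s^2$. Hence each is $O(s^2)$ on $B_{i+1}$. For large $\gamma$, we get $|\cdot|_{B_{i+1}}\le r|\cdot|_{B_i}$ and

$$\#B_{i+1}\ge c\,r^{d-1}\#B_i,\qquad\mathbb E[W_iD_g(x,y)]\le r^2Z_i\quad(x,y\in B_{i+1}),\tag{7}$$

where $c>0$ is independent of $s$.

To verify (6), fix $x\in B_{i+1}$. If $I_{i+1}(x)=1$ and $y\in B_{i+1}$, then (5) gives

$$|\langle g(x),x-y\rangle|\le\langle g(x),x-y\rangle+2s^2r^ia_i(x).$$

Consequently,

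$$r^{-2i}\,\mathbb E\bigl[I_{i+1}(x)a_i(x)\,|\langle g(x),x-y\rangle|\bigr]\lesssim s^2.$$

Choose at most $d$ points $y_j\in B_{i+1}$ such that the vectors $y_j-x$ form a basis of maximal volume of the span of $B_{i+1}-x$. Cramer's rule gives $|v|_{B_{i+1}}\le2\sum_j|\langle v,x-y_j\rangle|$ for all $v$. Hence

$$\mathbb E[I_{i+1}(x)a_i(x)a_{i+1}(x)]\lesssim s^2r^{i-1}.$$

As $a_{i+1}\le a_i$, this yields (6) for $i+1$ if $\gamma$ is large. The process stops eventually, because the diameters decrease geometrically.

*Step 3: Estimates along the sequence.* Suppose $B_{i+1}$ is defined and $x\in B_{i+1}$. If $I_{i+1-p}(x)=0$, then some $j\le i-p$ satisfies

$$a_{i+1}(x)\le a_j(x)\le2^pG_j\le W_i.$$

Thus, in all cases, $a_{i+1}(x)\le W_i+I_{i+1-p}(x)a_{i+1}(x)$. The last term has second moment at most $r^{i+1-p}$. This follows from (6) if $i+1\ge p$, and from $\mathbb Ea_0(x)^2\le1$ otherwise.

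For $x,y\in B_{i+1}$, it follows that

$$U:=G_{i+1}+a_{i+1}(x)+a_{i+1}(y)\le3W_i+b,$$

where $b\ge0$ and $\mathbb Eb^2\le9r^{i+1-p}$. So $U\le6W_i$ or $U\le2b$. Since $D_g(x,y)\le r^{i+1}U$, we obtain from (7) that

$$\mathbb E[UD_g(x,y)]\le6\,\mathbb E[W_iD_g(x,y)]+4r^{i+1}\mathbb Eb^2\le6r^2Z_i+36r^{2i+2-p}.\tag{8}$$

Because $W_{i+1}\le2W_i+U$, this gives $Z_{i+1}\le8r^2Z_i+36r^{2i+2-p}$.

Now fix $s$ so small that $8r^3\le(c\,r^{d-1})^{3/d}$. This also fixes $p$. As $Z_0\le2$, the recurrence yields $Z_i\lesssim(8r^2)^i$. Using (7), (8) and $D_g\le r^{i+1}U$ once more, we find for every set of the sequence that

$$r^iZ_i+\max_{x,y\in B_i}\mathbb E\,D_g(x,y)^2\lesssim(8r^3)^i\le(\#B_i/m)^{3/d}.\tag{9}$$

For $i=0$, this is immediate from the hypothesis.

*Step 4: The last set.* Let $B_i$ be the last set. Taking $c\,r^{d-1}m_0\ge d+3$ ensures that $\#B_i\ge d+3$. If $\#B_i<m_0$, any $d+3$ of its points will do, by (9).

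Otherwise, at least $\#B_i/4$ points of $B_i^\circ$ are not exposed. They satisfy $a_i(x)\le2^pW_i$ almost surely. Apply Lemma 4.2(i) to these points and to $T_1$, with a sufficiently large constant multiple $t$ of $(\#B_i)^{-1/d}$ in place of $s$. Here $t\le1$ if $m_0$ is large. We obtain $d+3$ points on which $D_g\lesssim t\,r^iW_i$ and $\mathbb E[W_iD_g]\lesssim t^2Z_i$. By (9), they satisfy $\mathbb ED_g^2\lesssim t^3r^iZ_i\lesssim m^{-3/d}$. ∎

## 5 Small coresets

Both upper bounds follow from one reduction. Consider a weighted set $Y$ partitioned into at most $M$ *batches*, where $M\ge k$. Equal points within a batch are merged. Each batch has an *anchor* in $\mathbb R^d$, and $z(x)$ denotes the anchor of the batch containing $x$. Suppose we are given radii $R(x)\ge\|x-z(x)\|$ and a number $V>0$ with $\omega(R^2)\le V$. We consider two cases:

- **(I)** $R(x)=\|x-z(x)\|$ for all $x$. Here we put $\beta=0$.
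- **(II)** $R$ is constant on each batch. Here we put $\beta=3/d$.

**Proposition 5.1.** *In either case, for $\eta\in(0,1/2]$, there is a reweighted subset $\tilde Y$ of the same total weight and of size*

$$O\Bigl(M+M^{\frac\beta{1+\beta}}\bigl(k\eta^{-2}\log(2M/\eta)\bigr)^{\frac1{1+\beta}}\Bigr)$$

*such that, for all $S$, all $w$ and all $\mathcal A$ with $\lambda^+=1$,*

$$|\operatorname{cost}_w(\tilde Y,S)-\operatorname{cost}_w(Y,S)|\le\eta\,(\operatorname{cost}_w(Y,S)+V).$$

### 5.1 Directions of small error

Let $n=\#Y$, and assume that $n/M$ exceeds a large constant. Let $F_0$ be the space of all $\chi\in\mathbb R^Y$ such that, on each batch, the signed weights $\omega_x\chi_x$ annihilate the $d+2$ functions $1,x_1,\dots,x_d,\|x\|^2$. Replacing $\omega_x$ by $\omega_x(1+\chi_x)$ then preserves the total weight and $\omega(R^2)$. Exact preservation of weight and anchor cost is also used in [4, 13, 19].

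For an envelope $h$, put $v_h=(\omega_xh(x))_{x\in Y}$ and $\mathcal E(h)=\omega(q_h)+V$.

**Lemma 5.2.** *There is a subspace $F\subset F_0$ with $\dim F\gtrsim n$ whose orthogonal projection $P_F$ satisfies, for all envelopes $h$,*

$$\|P_Fv_h\|^2\lesssim\frac Vn\Bigl(\frac Mn\Bigr)^\beta\mathcal E(h).$$

*Proof.* We first treat a random envelope $h$ with finitely many values. Passing from average to worst-case queries is the principle behind spanning trees of low crossing number [5].

On a batch with anchor $z$, consider $\phi=(\|\cdot-z\|^2-h)/\sqrt{\mathcal E(h)}$. Since $\lambda^+=1$, this is a maximum of convex functions. If $i$ is an active index attaining $q_h(x)$, then

$$g(x)=\bigl(2(x-z)-2A_i(x-s_i)\bigr)/\sqrt{\mathcal E(h)}$$

is a subgradient of $\phi$ at $x$. From $\|A_i(x-s_i)\|^2\le q_i(x)$ we get $\omega(\|g\|^2)\le8$. Hence at least $n/2$ points are *good*, meaning that

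$$\omega_x\mathbb E\|g(x)\|^2\le32/n\qquad\text{and}\qquad\omega_xR(x)^2\le e:=4V/n.$$

Every set $Q$ of $d+3$ points in one batch supports a unit vector $\chi_Q\in F_0$, and $\langle\chi_Q,v_h\rangle^2/\mathcal E(h)=\omega(\chi_Q\phi)^2$. Let $m=\lceil n/(4M)\rceil$. We claim that any $m$ good points of one batch contain such a set $Q$ with

$$\mathbb E\,\omega(\chi_Q\phi)^2\lesssim e\,m^{-\beta}/n.\tag{10}$$

Suppose first that $Q$ consists of good points with $\omega_xR(x)^2\le e'$, and let $y$ be its heaviest point. For $x\in Q$, convexity gives $|\phi(x)-\phi(y)|\le(\|g(x)\|+\|g(y)\|)(R(x)+R(y))$. Therefore

$$\omega_x|\phi(x)-\phi(y)|\le2\sqrt{e'}\,\bigl(\sqrt{\omega_x}\,\|g(x)\|+\sqrt{\omega_y}\,\|g(y)\|\bigr),$$

and so

$$\mathbb E\,\omega(\chi_Q\phi)^2\lesssim e'/n.\tag{11}$$

This proves (10) in case (I).

In case (II), let class $j\ge0$ consist of those of the $m$ points with $2^{-j-1}e<\omega_xR^2\le2^{-j}e$. Put $m_j=2^{-jd/3}m/10$, so that $\sum_jm_j<m/2$. Let $j_0$ be the first index with $m_{j_0}<d+3$.

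If every class $j<j_0$ has fewer than $m_j$ points, then at least $m/2\ge d+3$ points satisfy $\omega_xR^2\le2^{-j_0}e\lesssim e\,m^{-3/d}$. Then (11) gives (10).

Otherwise, some class $j<j_0$ has at least $m_j\ge d+3$ points. Their weights lie in $(\bar\omega/2,\bar\omega]$, where $\bar\omega=2^{-j}e/R^2$. After scaling, Proposition 4.1 provides a set $Q$ on which $\mathbb ED_g^2\lesssim R^2m_j^{-3/d}/(n\bar\omega)$. Subtracting a supporting affine function from $\phi$ and using (3), we get

$$\mathbb E\,\omega(\chi_Q\phi)^2\lesssim\bar\omega R^2m_j^{-3/d}/n\lesssim e\,m^{-3/d}/n.$$

This proves the claim.

As long as $n/4$ good points are unused, some batch contains $m$ of them. So we can select at least $c_0n$ disjoint sets satisfying (10), where $c_0=1/(4d+12)$. Let $\mathcal N$ be the compact convex set of symmetric matrices with range in $F_0$, eigenvalues in $[0,1]$ and trace at least $c_0n$. The matrix $N=\sum_Q\chi_Q\chi_Q^\top$ lies in $\mathcal N$ and satisfies

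$$\mathbb E\bigl[v_h^\top Nv_h/\mathcal E(h)\bigr]\lesssim e\,m^{-\beta}.$$

Apply the minimax theorem to $\mathcal N$ and the convex hull of the matrices $v_hv_h^\top/\mathcal E(h)$. It gives a single $N\in\mathcal N$ with $v_h^\top Nv_h\lesssim e\,m^{-\beta}\mathcal E(h)$ for all $h$. At least $c_0n/2$ eigenvalues of $N$ are at least $c_0/2$. Let $F$ be the span of their eigenvectors. ∎

### 5.2 The construction

We now move the weights inside $F$, using a continuous version of the random walk of Lovett and Meka [16].

**Lemma 5.3.** *There is $\chi\in F\cap[-1,1]^Y$ with $\Omega(n)$ coordinates equal to $-1$ such that, for all envelopes $h$,*

$$|\langle\chi,v_h\rangle|\lesssim\sqrt{k\log n}\,\|P_Fv_h\|.$$

*Proof.* Run a standard Brownian motion in $F$, starting at $0$. Whenever a coordinate reaches $\pm1$, freeze it, and continue along the subspace of $F$ on which all frozen coordinates vanish. Let $\chi$ be the position at time $t=2n/\dim F\lesssim1$, and let $n'$ be the number of frozen coordinates at that time. Then

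$$n\ge\mathbb E\|\chi\|^2\ge t\,(\dim F-\mathbb En').$$

So $\mathbb En'\ge\dim F/2$, and $n'\ge\dim F/4$ with probability $\Omega(1)$.

For a fixed unit vector $v$, the inner product of the process with $v$ is a continuous martingale with quadratic variation at most $t$. Thus

$$\Pr(|\langle\chi,v\rangle|>a)\le2\exp(-a^2/(2t)).\tag{12}$$

The polynomials $q_i+\sigma_i$ have $p=k\binom{d+2}2$ coefficients in total. Ties between two of them at a point of $Y$ define at most $nk^2$ hyperplanes in $\mathbb R^p$. Their arrangement has at most $(nk^2+1)^p$ full-dimensional cells. On the closure of each cell, $v_h$ depends linearly on the coefficients.

Hence all vectors $P_Fv_h$ lie in a union of that many subspaces of dimension at most $p$. Take a $\frac12$-net of at most $5^p$ points in the unit sphere of each subspace, and apply (12) to all net points. Since $n\ge k$ and $\langle\chi,v_h\rangle=\langle\chi,P_Fv_h\rangle$, the asserted inequality fails with arbitrarily small constant probability, provided its implied constant is large.

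Some outcome therefore satisfies this inequality and has $n'\ge\dim F/4$. Replace $\chi$ by $-\chi$ if necessary. ∎

### 5.3 Verification of the coreset conditions

*Proof of Proposition 5.1.* Reweight by the vector $\chi$ of Lemma 5.3, and drop the points of weight zero. This removes a constant fraction of the points and preserves the hypotheses. By Lemmas 3.1, 5.2 and 5.3, the quantity $\sqrt{\operatorname{cost}_w+V}$ changes by

$$O\Bigl(\sqrt{VkM^\beta n^{-1-\beta}\log n}\Bigr).$$

Repeat until at most $n_0$ points remain, where $n_0$ is a large constant multiple of the expression in the asserted size bound. The sizes decrease geometrically, so the total change is $O\bigl((VkM^\beta n_0^{-1-\beta}\log n_0)^{1/2}\bigr)$. By the choice of $n_0$, this is at most $\eta\sqrt V/3$. Squaring gives the assertion. ∎

*Proof of Theorem 2.2.* Take the sites of an optimal unconstrained Euclidean clustering as anchors. Let $z(x)$ be a nearest anchor to $x$, and put $\rho(x)=\|x-z(x)\|$. Set $V=5\operatorname{OPT}$ and $\eta=\epsilon/(6\delta)$.

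If $\ell\ge H$, use case (I) with the $k$ clusters as batches. Proposition 5.1 gives $O(kH)$ points.

If $\ell<H$, use the rings of Chen [6]. Let $R(x)$ be the least number of the form $2^j\sqrt{\operatorname{OPT}/\omega(X)}$, with an integer $j\ge0$, that is at least $\rho(x)$. Then $\omega(R^2)\le V$. Since $\omega_x\rho(x)^2\le\operatorname{OPT}$, only $O(\ell)$ radii occur. Grouping the points by anchor and radius gives case (II) with $M\lesssim k\ell$. Proposition 5.1 now gives $O(k\ell^{3/(d+3)}H^{d/(d+3)})$ points.

In both cases, (1) shows that the error is at most $\eta(1+5\delta)\operatorname{cost}_w(X,S)\le\epsilon\operatorname{cost}_w(X,S)$. Lemma 3.2 gives (a). Minimizing over the vectors $w$ allowed by $K$ gives (b). ∎

## 6 Coresets based on merging light layers

For a prescribed $K$, only a bounded number of scales matter, and the remaining points can be merged into $k$ centroids. Compressing scales of low cost goes back to [4, 12], and compensating centroid mergers by two offsets is taken from [10]. To count the relevant scales, we use the following result.

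**Proposition 6.1** (Goemans; see [21]). *Let $b\in\mathbb R^p$. A sequence of positive numbers $\langle y,b\rangle$ with $y\in\{-1,0,1\}^p$, each at most half its predecessor, has length $O(p\log(2p))$.*

In this section, implied constants may also depend on $\delta$. Scale the weights and $K$ so that $\omega(X)=1$. We identify a clustering with the probability measure $\pi=(\omega_x\xi_{ix})$ on pairs $(x,i)$, and write $q(x,i)=q_i(x)$.

For a function $f\ge0$ on these pairs and an integer $j\ge0$, define

$$[f]_j^\pi=2^{j/2}\max\Bigl\{\int\theta f\,d\pi:\ 0\le\theta\le1,\ \int\theta\,d\pi\le2^{-j}\Bigr\}=2^{j/2}\min_{t\ge0}\Bigl(2^{-j}t+\int(f-t)_+\,d\pi\Bigr).$$

This quantity is monotone and subadditive in $f$. If $f$ is constant on a set of measure $u>0$ and zero elsewhere, then

$$[f]_j^\pi=2^{-|j+\log_2u|/2}\,\|f\|_{L^2(\pi)}.\tag{13}$$

**Lemma 6.2.** *If $\pi$ attains $\operatorname{cost}_K(X,S)$ and $\pi'$ is feasible, then $[\sqrt q]_j^\pi\le\sqrt k\,[\sqrt q]_j^{\pi'}$.*

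*Proof.* View clusterings as flows from the points through the $k$ clusters to a sink. Decompose $\pi'-\pi$ into simple cycles that agree with it in sign. Each cycle decreases at most $k$ point–cluster arcs and increases at most $k$. Let the vectors $a$ and $b$ list the values of $\sqrt q$ on its decreased and increased arcs, respectively.

Optimality of $\pi$ gives, for every $t\ge0$,

$$\|a\|\le\|b\|\le\sqrt k\,t+\sum_i(b_i-t)_+.$$

If $p\ge1$ entries of $a$ exceed $\sqrt k\,t$, their total excess is at most

$$\sqrt p\,\|a\|-p\sqrt k\,t\le\sqrt k\sum_i(b_i-t)_+.$$

Sum over the cycles with their multiplicities, and add the common part of $\pi$ and $\pi'$. This yields

$$\int(\sqrt q-\sqrt k\,t)_+\,d\pi\le\sqrt k\int(\sqrt q-t)_+\,d\pi'.$$

The second formula for $[f]_j^\pi$ finishes the proof. ∎

*Proof of Theorem 2.3.* By Theorem 2.2, we may assume $k^{3/2}\epsilon<1$. Let $z(x)$ and $\rho(x)$ be as in its proof, and denote the anchors by $z_1,\dots,z_k$. With a large constant $\gamma$, put

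$$\zeta^{-2}=\gamma\,k^{3/2}\epsilon^{-1}\log^2(2k/\epsilon),\qquad L=\lceil2\log_2(k^2/\zeta)\rceil.$$

*Step 1: Layers.* Lay out the weights along $(0,1]$ in order of decreasing $\rho$, and choose $J$ with $2^{-J}\le\min_x\omega_x$. For $0\le j<J$, layer $j$ is $(2^{-j-1},2^{-j}]$. Layer $J$ is $(0,2^{-J}]$. Split points at the boundaries of layers, which changes no optimal cost.

The number $[\rho]_j$ does not depend on the clustering. On layer $j$, we have

$$\rho\le R_j:=2^{1+j/2}[\rho]_j.$$

If $V_i$ is the integral of $\rho^2$ over layer $i$, then $[\rho]_j\le\sum_{i\ge j}2^{(j-i)/2}\sqrt{V_i}$. Young's convolution inequality gives

$$\sum_{j=0}^J[\rho]_j^2\lesssim\operatorname{OPT}.\tag{14}$$

Call $u>0$ *critical* if it is a $\{-1,0,1\}$-combination of the finite bounds in $K$ and the weights of the $k$ anchor clusters. By Proposition 6.1, the critical numbers meet $O(k\log(2k))$ intervals of the form $(2^{i-1},2^i]$.

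Call layer $j$ *light* if $[\rho]_j\le\zeta\sqrt{\operatorname{OPT}}$ and $|j+\log_2u|>L$ for every critical $u$. By (14), the number of other layers is $O(\zeta^{-2}+Lk\log(2k))=O(\zeta^{-2})$.

Let $X_a$ consist of the points in light layers with anchor $z_a$. Merge each nonempty $X_a$ into its centroid $\bar x_a$, keep all other points, and call the result $\bar X$. Put

$$\Delta^+=\sum_a\sum_{x\in X_a}\omega_x\|x-\bar x_a\|^2,\qquad\Delta^-=\Delta^+/\delta.$$

Assigning every point of $X_a$ in the same way as $\bar x_a$ shows that, for all $w$ and $S$,

$$\operatorname{cost}_w(X,S)\le\operatorname{cost}_w(\bar X,S)+\Delta^+.\tag{15}$$

*Step 2: Distances from anchors to sites.* Fix $S$, let $\pi$ attain $\Gamma=\operatorname{cost}_K(X,S)$, and put $\tau(x,i)=\|s_i-z(x)\|$. Then $\tau\le\rho+\sqrt{\delta q}$. By (1), $\|\tau\|_{L^2(\pi)}\lesssim\sqrt\Gamma$.

Move all points to their anchors, and take an optimal vertex of the resulting transportation problem. Its cost is $O(\Gamma)$. By total unimodularity, each of its at most $k^2$ positive entries is critical. Assign each point of $X$ in the same proportions as its anchor, and call this feasible clustering $\pi'$.

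We have $\sqrt{q_i(x)}\le\rho(x)+\sqrt{q_i(z(x))}$. So, for light $j$, (13) gives

$$[\sqrt q]_j^{\pi'}\lesssim(\zeta+k^22^{-L/2})\sqrt\Gamma\lesssim\zeta\sqrt\Gamma.$$

By Lemma 6.2,

$$[\tau]_j^\pi\lesssim\zeta\sqrt{k\Gamma}\qquad(j\text{ light}).\tag{16}$$

Consider a minimum spanning tree on the sites and anchors. Each distance between these points lies between the length of the longest edge on the connecting tree path and $2k$ times that length. Thus the positive values of $\tau$ meet only $O(k\log(2k))$ intervals $(2^{i-1},2^i]$.

Rounding up to powers of two, we bound $\tau$ by a sum of that many functions as in (13), each of norm $O(\sqrt\Gamma)$. Let $u_1,u_2,\dots$ be the measures of their supports. Use (16) for the light indices within distance $L$ of some $-\log_2u_i$, and use (13) for all other indices. This gives

$$\sum_{j\text{ light}}[\tau]_j^\pi\lesssim Lk^{3/2}\log(2k)\,\zeta\sqrt\Gamma.\tag{17}$$

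*Step 3: The error of merging.* Let $\theta_{ja}$ be the fraction of the weight of $X_a$ that lies in layer $j$. Then

$$\|\bar x_a-z_a\|\le\sum_{j\text{ light}}R_j\theta_{ja},\qquad\theta_{ja}\le\min\{1,2^{-j}/\omega(X_a)\}.$$

Summing two geometric series gives $\omega(X_a)\|\bar x_a-z_a\|^2\lesssim\zeta^2\operatorname{OPT}$.

For fixed $j$, the function equal to $\theta_{ja}$ on each $X_a$, and zero elsewhere, has values in $[0,1]$ and integral at most $2^{-j}$. So does the indicator of layer $j$. Hence, by (17),

$$\sum_a\int_{x\in X_a}(\|\bar x_a-z_a\|+\rho)\,\tau\,d\pi\le2\sum_{j\text{ light}}R_j2^{-j/2}[\tau]_j^\pi\lesssim Lk^{3/2}\log(2k)\,\zeta^2\Gamma.$$

For $x\in X_a$, expanding about $z_a$ gives

$$q_i(\bar x_a)-q_i(x)\le\|\bar x_a-z_a\|^2-\rho(x)^2/\delta+2(\|\bar x_a-z_a\|+\rho(x))\,\tau(x,i).$$

Integrate against $\pi$, and note that the integral of $\rho^2$ over the light layers is at least $\Delta^+$. The clustering induced by $\pi$ on $\bar X$ is feasible. For large $\gamma$, we conclude that

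$$\operatorname{cost}_K(\bar X,S)+\Delta^-\le\bigl(1+O(Lk^{3/2}\log(2k)\,\zeta^2)\bigr)\Gamma\le(1+\epsilon/2)\Gamma.\tag{18}$$

*Step 4: Reduction.* Group the unmerged points by anchor and layer, with radii $R_j$. Make each centroid a batch of radius zero anchored at itself. This is case (II) with $M\lesssim k\zeta^{-2}$ and, by (14), $V\lesssim\operatorname{OPT}$.

Apply Proposition 5.1 with $\eta$ a small constant multiple of $\epsilon$. The resulting set $\tilde X$ has the asserted size. By (1) and (15),

$$\operatorname{cost}_w(\tilde X,S)+\Delta^+\ge(1-\eta)\operatorname{cost}_w(X,S)-\eta V\ge(1-\epsilon)\operatorname{cost}_w(X,S),$$

so Lemma 3.2 gives (a). By (1) and (18),

$$\operatorname{cost}_K(\tilde X,S)+\Delta^-\le(1+\eta)(1+\epsilon/2)\Gamma+\eta V\le(1+\epsilon)\Gamma,$$

which is (b). ∎

## 7 Large coresets

We begin with a variant of the $L^2$ lower bound for zonotope approximation [3], restricted to hyperplanes that stay away from the origin. Let $m$ be the $d$th power of a positive integer. Divide the box $B=[4,5)\times[0,1)^{d-1}$ into $m$ congruent half-open cubes, and let $Y$ be the set of their centers.

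**Lemma 7.1.** *Let $\nu$ be a finitely supported signed measure with $|\nu|(\{\|x\|\ge1\})\lesssim1$. Suppose that, on at least half of the cubes, $\nu$ is the point mass $1/m$ at the center. Then there are $u\in\mathbb R^d$ with $1\le\|u\|\le\sqrt2$ and $b\in[2,8]$ such that*

$$\Bigl|\int(\langle u,x\rangle-b)_+\,d\nu(x)\Bigr|\gtrsim m^{-\frac{d+3}{2d}}.$$

*Proof.* Let $Y'$ be the set of centers of these cubes, and let $D$ be the maximum of the left side over the admissible $u,b$. Let $\psi\ne0$ be the $(d+1)$st derivative of a smooth function supported in $[-1,1]$. Then $\Psi(t)=\int\psi(t+s)\psi(s)\,ds$ is the $(d+1)$st derivative of a smooth function supported in $[-2,2]$.

Choose $u=(1,u')$ at random, where $u'$ has a smooth density supported in $[0,1/d]^{d-1}$. For $d=1$, take $u=1$. The function $\Phi(x)=\mathbb E\,\Psi(\langle u,x\rangle)$ satisfies

$$\Phi(0)>0,\qquad|\Phi(x)|\lesssim\|x\|^{-d-1}.$$

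Indeed, $\Phi(x)=0$ if $|x_1|>2+\max_{j\ge2}|x_j|$. For the remaining large $x$, integrate by parts $d+1$ times in the variable $u_j$, $j\ge2$, for which $|x_j|$ is largest.

Put $r=\theta m^{-1/d}$ with a small constant $\theta\le1$. For any $x$, the sum of $|\Phi((x-y)/r)|$ over those $y\in Y$ whose cube does not contain $x$ is $O(\theta^{d+1})$. If $\|x\|<1$, all terms vanish, because $\langle u,y\rangle\in[4,6]$. Therefore

$$\sum_{y\in Y'}\int\Phi\Bigl(\frac{x-y}r\Bigr)d\nu(x)\ge\frac{\Phi(0)}4,\qquad\sum_{y,y'\in Y'}\Phi\Bigl(\frac{y-y'}r\Bigr)\lesssim m.\tag{19}$$

Define

$$F(u,b)=\int\psi\Bigl(\frac{\langle u,x\rangle-b}r\Bigr)d\nu(x),\qquad G(u,b)=\sum_{y\in Y'}\psi\Bigl(\frac{\langle u,y\rangle-b}r\Bigr).$$

Then (19) says that $\mathbb E\int FG\,db\gtrsim r$ and $\mathbb E\int G^2\,db\lesssim rm$. The function $G$ vanishes unless $b\in[3,7]$. For such $b$, the identity

$$\psi\Bigl(\frac{t-b}r\Bigr)=r^{-2}\int_2^8\psi''\Bigl(\frac{b'-b}r\Bigr)(t-b')_+\,db'$$

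gives $|F|\lesssim D/r$. By the Cauchy–Schwarz inequality, $r\lesssim(D/r)\sqrt{rm}$. So $D\gtrsim r^{3/2}m^{-1/2}$. ∎

The hard instance consists of distant copies of $Y$ at geometrically growing scales. Both devices are common in coreset lower bounds; compare [13, 14].

*Proof of Theorem 2.4.* Let $k'=\lfloor k/2\rfloor$, and choose anchors $z_1,\dots,z_{k'}$ at mutual distances at least $3R$. Here $R$ is sufficiently large in terms of $d$, $L$ and $\epsilon$. For $a\le k'$, $1\le j\le L$ and $y\in Y$, place the weight $4^{-j}/m$ at $z_a+2^jy$. The number $m$ is chosen at the end.

Suppose a coreset with weights $\tilde\omega$ has fewer than $k'Lm/8$ points. Since $\Delta^+\le\Delta^-$, we may use $\Delta=\Delta^+$ for both offsets.

Given an envelope $h$, assign each point of $X$ to an active index attaining $q_h$, and let $w$ be the resulting cluster weights. By (2) and (b),

$$\tilde\omega(h)-\langle\sigma,w\rangle+\Delta\le(1+\epsilon)\omega(q_h)=\omega(h)-\langle\sigma,w\rangle+\epsilon\,\omega(q_h).$$

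Exchanging the two sets and using (a) gives the opposite estimate. Together,

$$|\tilde\omega(h)+\Delta-\omega(h)|\le\epsilon\,\omega(q_h)+2\epsilon\,(\tilde\omega(q_h)+\Delta).\tag{20}$$

If $\sigma=0$, the coreset property for the unconstrained instance already implies (20). Sites may be repeated, so envelopes with fewer than $k$ pieces are allowed. In particular, $h_0(x)=\min_a\|x-z_a\|^2$ satisfies

$$\tilde\omega(h_0)+\Delta\le2\,\omega(h_0)\lesssim kL.$$

Let $\mu_a$ and $\tilde\mu_a$ be the restrictions of the two weight measures to the ball of radius $R$ about $z_a$. Call $(a,j)$ *good* if $z_a+2^jB$ contains at most $m/2$ coreset points and

$$4^j(\mu_a+\tilde\mu_a)(\{\|x-z_a\|\ge2^j\})\le\gamma,\tag{21}$$

where $\gamma$ is a large constant. At most a quarter of the pairs violate the first condition. The left sides of (21) sum to at most $\frac43(\omega(h_0)+\tilde\omega(h_0))\lesssim k'L$, so at most a quarter violate the second. Hence at least half of the anchors belong to a good pair $(a,j_a)$.

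For each such anchor, apply Lemma 7.1 to the image of $4^{j_a}(\mu_a-\tilde\mu_a)$ under $x\mapsto2^{-j_a}(x-z_a)$. We obtain $u_a,b_a$ such that $f_a(x)=\langle u_a,x-z_a\rangle-2^{j_a}b_a$ satisfies

$$2^{j_a}\Bigl|\int(f_a)_+\,d(\mu_a-\tilde\mu_a)\Bigr|\gtrsim m^{-\frac{d+3}{2d}}.$$

Select at least $k'/4$ anchors for which these integrals have the same sign. Let $h$ be the minimum of $h_0$ and the functions

$$\|x-z_a\|^2-2t_af_a(x),\qquad t_a=2^{j_a+1}\sqrt L\,b_a/\|u_a\|^2,$$

for the selected $a$. This is an envelope with at most $k$ pieces, whose new sites are $z_a+t_au_a$. If $L=1$, then $\sigma=0$.

For large $R$, only pieces belonging to $z_a$ are active in the ball of radius $R$ about $z_a$. There, $h_0-h=2t_a(f_a)_+$ if $a$ is selected, and $h=h_0$ otherwise. Outside these balls, $|h-h_0|\le\epsilon h_0$ and $q_h\le2h_0$.

Inside its ball, a new site is active only where $\|x-z_a\|\ge2^{j_a}$. So (21) gives

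$$\omega(q_h)+\tilde\omega(q_h)\lesssim kL+\sum_at_a^2\,4^{-j_a}\lesssim kL.$$

Applying (20) to $h_0$ and to $h$ and subtracting, we find

$$k\sqrt L\,m^{-\frac{d+3}{2d}}\lesssim\epsilon kL.$$

That is, $m\ge c_1(\epsilon^2L)^{-d/(d+3)}$ for some $c_1=c_1(d)>0$.

Now let $m$ be the largest $d$th power strictly below this bound, which exists if $L\le c\epsilon^{-2}$ with $c$ small. This choice gives a contradiction. Every coreset therefore has at least

$$k'Lm/8\gtrsim kL^{3/(d+3)}\epsilon^{-2d/(d+3)}$$

points. Finally, $\ell\le\log_2(km4^L)=O(L+\log(k/\epsilon))$. ∎

## 8 Final remarks

For coresets that serve all weight constraints, Theorems 2.2 and 2.4 settle the dependence on $k$, $\epsilon$ and $\ell$ in fixed dimension, up to a logarithmic factor. They also show that $\epsilon^{-2}$ is necessary only when the number of points or the ratio of their weights is extremely large. For a single prescribed $K$, the best bound that is independent of the data remains open. For fixed $k\ge2$, its exponent of $1/\epsilon$ lies between $2d/(d+3)$ and $(2d+3)/(d+3)$.

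The constructions of [10, 19] are efficient, whereas the subspace in Lemma 5.2 comes from a minimax argument. Likewise, evaluating the map $f$ of Lemma 3.2 requires solving a convex program on the full data set, while the map in [10] is explicit. For grain maps in particular, it would be valuable to attain the present sizes with a fast construction and an explicit map $f$.

## References

[1] P. Afshani, C. Schwiegelshohn. Optimal coresets for low-dimensional geometric median. ICML 2024.

[2] A. Alpers, A. Brieden, P. Gritzmann, A. Lyckegaard, H. F. Poulsen. Generalized balanced power diagrams for 3D representations of polycrystals. *Philos. Mag.* 95 (2015).

[3] J. Bourgain, J. Lindenstrauss, V. Milman. Approximation of zonoids by zonotopes. *Acta Math.* 162 (1989).

[4] V. Braverman, V. Cohen-Addad, S. H.-C. Jiang, R. Krauthgamer, C. Schwiegelshohn, M. B. Toftrup, X. Wu. The power of uniform sampling for coresets. FOCS 2022. arXiv:2209.01901.

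[5] B. Chazelle, E. Welzl. Quasi-optimal range searching in spaces of finite VC-dimension. *Discrete Comput. Geom.* 4 (1989).

[6] K. Chen. On coresets for $k$-median and $k$-means clustering in metric and Euclidean spaces and their applications. *SIAM J. Comput.* 39 (2009).

[7] V. Cohen-Addad, K. G. Larsen, D. Saulpic, C. Schwiegelshohn. Towards optimal lower bounds for $k$-median and $k$-means coresets. STOC 2022. arXiv:2202.12793.

[8] V. Cohen-Addad, D. Saulpic, C. Schwiegelshohn. A new coreset framework for clustering. STOC 2021.

[9] R. M. Dudley. Metric entropy of some classes of sets with differentiable boundaries. *J. Approx. Theory* 10 (1974).

[10] M. Fiedler, P. Gritzmann. Coresets for weight-constrained anisotropic assignment and clustering. arXiv:2203.10864.

[11] M. Fiedler, P. Gritzmann, F. Klemm. On resolution coresets for constrained clustering. arXiv:2204.00893.

[12] S. Har-Peled, A. Kushal. Smaller coresets for $k$-median and $k$-means clustering. *Discrete Comput. Geom.* 37 (2007).

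[13] J. Hu, L. Huang, J. Li, B. Xu. Tight coreset bounds for $(k,z)$-clustering in Euclidean and doubling metrics. arXiv:2610.34373.

[14] L. Huang, R. Huang, Z. Huang, X. Wu. On coresets for clustering in small dimensional Euclidean spaces. ICML 2023. arXiv:2302.13737.

[15] L. Huang, J. Li, P. Lu, X. Wu. Coresets for constrained clustering: General assignment constraints and improved size bounds. SODA 2025. arXiv:2301.08460.

[16] S. Lovett, R. Meka. Constructive discrepancy minimization by walking on the edges. *SIAM J. Comput.* 44 (2015).

[17] J. Matoušek. Improved upper bounds for approximation by zonotopes. *Acta Math.* 177 (1996).

[18] G. J. Minty. Monotone (nonlinear) operators in Hilbert space. *Duke Math. J.* 29 (1962).

[19] M. Prabhu, C. Schwiegelshohn, S. Shyam. The price of capacities for clustering coresets. arXiv:2612.07399.

[20] M. Prabhu, C. Schwiegelshohn, S. Shyam, E. Waingarten. Coresets for capacitated clustering via dual concentration. arXiv:2611.09600.

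[21] T. Radzik. Fractional combinatorial optimization. In *Handbook of Combinatorial Optimization*, Kluwer, 1998.

[22] J. W. Siegel. Optimal approximation of zonoids and uniform approximation by shallow neural networks. *Constr. Approx.* 62 (2025).

[23] M. Sion. On general minimax theorems. *Pacific J. Math.* 8 (1958).
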